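# A Short Proof of the Limit Theorem for the Threshold Breakdown Point

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ke and Avella Medina (2026) proved that the threshold breakdown point and the $m$-sensitivity of a location M-estimator are asymptotically normal, and that a multiplier bootstrap reproduces their limits. Their proof applies empirical process theory to a system of three estimating equations. We give an elementary proof. The worst contaminated score is an integral of $(P-\varepsilon)_+$, where $P$ is the distribution function of the data, and linearizing this positive part yields all four limits at once. The argument also weakens the assumptions on the sampling law and on the bootstrap weights. In addition, we shorten the proof of their convergence theorem for the breakdown point of tests.

## 1 Introduction

The finite sample breakdown point of Donoho and Huber (1983) counts the replacements needed to send an estimate to infinity. Ke and Avella Medina (2026), cited below as KA, count the replacements needed to move it by a given amount $\eta$. They call the resulting fraction the *threshold breakdown point*, and call its inverse the *$m$-sensitivity*. Their main inferential result (KA, Theorems 4 and 5) gives normal limits and bootstrap validity for both statistics.

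Its proof estimates a trimming quantile jointly with the quantities of interest. It verifies Donsker and $L_2$-continuity conditions, invokes the bootstrap theorem for Z-estimators of Kosorok (2008, Theorem 10.16), and extracts the variances from four $3\times3$ Jacobians. The density at the quantile then cancels from the answer. This suggests a question.

> *Can the fluctuations of both robustness measures be read off one monotone function, without estimating a quantile?*

We show that they can. Our contributions are as follows.

(a) *Normality and the bootstrap.* We prove Theorems 4 and 5 of KA from one deterministic expansion (Lemma 1). Beyond the classical limit theorems for sums, the only probabilistic inputs are the Dvoretzky–Kiefer–Wolfowitz and Kolmogorov inequalities.

(b) *Weaker assumptions.* For the two statistics and their bootstrap replicates, uniqueness of the trimming quantiles replaces the positive density condition. The weights need only two moments.

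(c) *Breakdown of tests.* We prove Theorem 2 of KA, under the same hypotheses, by coupling. This avoids rounding a population contamination to a sample.

The exact formula (KA, Theorem 1) and consistency (KA, Theorem 3) are obtained along the way. Thus all five theorems in the main text of KA are proved here, and no result of that paper is assumed.

### 1.1 Related Literature

The closest work is KA, whose proofs are the only earlier ones we know of. Bounding a monotone M-estimator through the stochastically largest law in a neighborhood is due to Huber; see Huber and Ronchetti (2009, Chapter 3). Our proof of the exact formula is this argument, as is that of KA, and we claim no novelty for it.

Our expansion follows the method of differentials in the Kolmogorov norm, developed for M-estimators by Boos and Serfling (1980) and for L-statistics by Boos (1979). Integration by parts and continuity of translations are taken from that approach. That trimmed averages are asymptotically normal without a density at the trimming point is known from Stigler (1973); see also Zwingmann and Holzmann (2016). What we add is a joint expansion in the law, the location and the contamination level, which makes the coupled system of KA unnecessary. The bootstrap scheme is that of Jin, Ying and Wei (2001).

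Breakdown of tests was studied by He, Simpson and Portnoy (1990) and Zhang (1996). One half of our argument for tests specializes the quantile transfer of KA, which is close to the parametrization of trimmings in Álvarez-Esteban et al. (2012, Section 2.2). The other half is the familiar simulation of total variation contamination by a maximal coupling.

### 1.2 Organization of the Paper

Section 2 recalls the definitions, and Section 3 introduces the worst-case score. Section 4 treats tests. Section 5 states the main theorem, and Section 6 concludes. The proofs are in the Appendix, where the main theorem occupies A.3 and A.4.

## 2 The Threshold Breakdown Point

We identify a law $P$ with its distribution function. We write $P^{-1}(u)=\inf\{x:P(x)\ge u\}$ and $\|P-Q\|=\sup_x|P(x)-Q(x)|$. The empirical law of $y\in\mathbb R^n$ is $F_y$, and $\mathcal B(x,m)$ is the set of samples that differ from $x$ in at most $m$ coordinates.

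Let $\psi$ be the derivative of a differentiable convex loss, so that it is continuous and nondecreasing, and let it take both signs. The data enter through a law $P$ and a root $\hat\theta$ of $\int\psi(x-\theta)\,dP(x)=0$. There are two settings.

- For an ordinary sample $x$, we take $P=F_x$ and $\mathcal N_m=\{F_y:y\in\mathcal B(x,m)\}$.
- For a weighted sample, $P$ is the weighted empirical law and $\mathcal N_m=\{H:d_{\rm TV}(P,H)\le m/n\}$. Here $\psi$ is taken to be bounded.

As in KA, the contaminated estimate is the least favorable root, and observations may be sent to infinity. For upward shifts this means that we allow the replacement value $+\infty$ and use
$$\theta^+(H)=\sup\Big\{t:\int\psi(x-t)\,dH(x)\ge0\Big\}.$$

**Definition 1.** For $\eta>0$ and $m\in[n]=\{1,\dots,n\}$, let
$$\mathrm{BP}_{\eta+}(P)=\tfrac1n\min\{k\in[n]:\theta^+(H)\ge\hat\theta+\eta\text{ for some }H\in\mathcal N_k\},$$
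$$\eta_{m/n+}(P)=\sup\{\eta>0:\mathrm{BP}_{\eta+}(P)\le m/n\},$$
where the last supremum is $0$ if the set is empty. The downward versions $\mathrm{BP}_{\eta-}$ and $\eta_{m/n-}$ are the upward ones for the reflected data $-x$ and the score $-\psi(-\,\cdot)$. Finally, $\mathrm{BP}_\eta=\min(\mathrm{BP}_{\eta+},\mathrm{BP}_{\eta-})$.

## 3 Convex M-estimators

For $s\in[0,1]$, define the *worst-case score*
$$M_P(t,s)=\int_s^1\psi\big(P^{-1}(u)-t\big)\,du+s\,\psi(\infty).\tag{1}$$
This is the score at $t$ after the lowest mass $s$ of $P$ has been moved to $+\infty$. It is nonincreasing in $t$ and nondecreasing in $s$, and $M_P(\hat\theta,0)=0$.

**Theorem 1** (KA, Theorem 1). In both settings,
$$\mathrm{BP}_{\eta+}(P)=\tfrac1n\min\{m\in[n]:M_P(\hat\theta+\eta,m/n)\ge0\}.$$
In particular, for an ordinary sample, $n\,\mathrm{BP}_\eta$ is the least $m\in[n]$ such that
$$m\ge\min\left\{\frac{\sum_{i>m}\psi(x_{(i)}-\hat\theta-\eta)}{-\psi(\infty)},\ \frac{\sum_{i\le n-m}\psi(x_{(i)}-\hat\theta+\eta)}{-\psi(-\infty)}\right\}.$$

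The two robustness measures therefore solve the same equation. The sensitivity solves it in the first argument and the breakdown point, up to rounding, in the second.

## 4 Breakdown Point of Tests

From now on $X_1,X_2,\dots$ are i.i.d. with law $F$, and $F_n$ is the empirical law of $X^{(n)}=(X_1,\dots,X_n)$. As in KA, all random extrema and selections are assumed measurable.

Fix a null value $\theta_*$. A sample $y\in\mathbb R^n$ *accepts* if $\theta_*\in[L_n(y),U_n(y)]$, and a law $H$ on $\mathbb R$ accepts if $\theta_*\in[L(H),U(H)]$. Otherwise it *rejects*. The intervals are nonempty with finite endpoints. Put $\mathcal R_\varepsilon=\{H:d_{\rm TV}(F,H)\le\varepsilon\}$.

Let $\mathrm{BP}_{\rm reject}$ be the least fraction of replacements that makes a rejecting sample $X^{(n)}$ accept. Let $\varepsilon_{\rm reject}$ be the infimum of those $\varepsilon$ for which $\mathcal R_\varepsilon$ contains an accepting law. Define $\mathrm{BP}_{\rm accept}$ and $\varepsilon_{\rm accept}$ by exchanging the two decisions. For some $0<\bar\varepsilon<\rho<1$, assume the following.

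**(C1)** There is a finite nondecreasing $\omega\ge0$ with $\omega(0+)=0$ such that
$$|L(P)-L(Q)|\vee|U(P)-U(Q)|\le\omega(\|P-Q\|)$$
whenever $\|P-F\|<\rho$ and $\|Q-F\|<\rho$.

**(C2)** Almost surely,
$$\Delta_n:=\sup_{y\in\mathcal B(X^{(n)},\lfloor n\bar\varepsilon\rfloor)}|L_n(y)-L(F_y)|\vee|U_n(y)-U(F_y)|\to0.$$

**Theorem 2** (KA, Theorem 2). Assume (C1) and (C2), and let $r\in(0,\bar\varepsilon)$.

(i) Let $T_n:\mathbb R^n\to\mathbb R$ be continuous with $L_n\le T_n\le U_n$. Suppose that $\inf_{\mathcal R_\varepsilon}L-\theta_*$ is positive for $0\le\varepsilon<r$ and negative for $r<\varepsilon\le\bar\varepsilon$, or that the same holds for $\theta_*-\sup_{\mathcal R_\varepsilon}U$. Then, almost surely, $X^{(n)}$ eventually rejects and $\mathrm{BP}_{\rm reject}\to r=\varepsilon_{\rm reject}$.

(ii) Suppose that $\min\{\theta_*-\sup_{\mathcal R_\varepsilon}L,\ \inf_{\mathcal R_\varepsilon}U-\theta_*\}$ is positive for $0\le\varepsilon<r$ and negative for $r<\varepsilon\le\bar\varepsilon$. Then, almost surely, $X^{(n)}$ eventually accepts and $\mathrm{BP}_{\rm accept}\to r=\varepsilon_{\rm accept}$.

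## 5 Asymptotic Theory and Bootstrap Inference

### 5.1 Assumptions

Write $q_p=F^{-1}(p)$.

**(A1)** The level $\varepsilon\in(0,1/2)$ is fixed and $m=n\varepsilon+O(1)$.

**(A2)** The score $\psi$ is odd, nondecreasing and $K$-Lipschitz, and $B=\psi(\infty)<\infty$.

**(A3)** $F$ has a positive density near $q_\varepsilon$ and near $q_{1-\varepsilon}$.

**(A4)** The map $\theta\mapsto\mathbb E\psi(X-\theta)$ has derivative $-a<0$ at its zero $\theta_0$. The map $\eta\mapsto M_F(\theta_0+\eta,\varepsilon)$ has derivative $-b_+<0$ at its zero $\eta_{\varepsilon+}$. The same holds for the law of $-X$, which defines $b_-$ and $\eta_{\varepsilon-}$.

Under (A3), the second map in (A4) is the function $H_+$ of KA. Mostly we need only the following consequence of (A3).

**(A3′)** For $p\in\{\varepsilon,1-\varepsilon\}$, we have $F(x)>p$ for all $x>q_p$.

**Remark 1.** KA write the first condition in (A4) as $\mathbb E\psi'(X-\theta_0)>0$. Their proof uses this expectation as the derivative $a$, and likewise uses $\mathbb E[\psi'(X-\theta_0-\eta_{\varepsilon+})\mathbb I\{X>q_\varepsilon\}]$ as $b_+$. By dominated convergence these identifications hold whenever $\psi$ is almost surely differentiable at the arguments involved, that is, whenever the expectations do not depend on the version of $\psi'$.

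The differentiability cannot be omitted. For Huber's score with an atom of $F$ at just one kink of $\psi(\cdot-\theta_0)$, the right and left slopes $a_r$ and $a_l$ differ. If both are positive, the argument of A.3 gives the sensitivity the limit $Z_2-(Z_1)_+/a_r+(-Z_1)_+/a_l$, with $(Z_1,Z_2)$ centered Gaussian and $Z_1$ nondegenerate. This limit has nonzero mean.

### 5.2 Multiplier Bootstrap

Let $W_1,W_2,\dots$ be i.i.d. nonnegative weights with mean and variance one, independent of the data. Put $\tilde F_n=\sum_{i\le n}W_i\delta_{X_i}/\sum_{i\le n}W_i$. If all the weights vanish, which has probability tending to zero, put $\tilde F_n=F_n$. The bootstrap replicates are $\eta_{m/n\pm}(\tilde F_n)$ and $\mathrm{BP}_{\eta\pm}(\tilde F_n)$.

KA also admit as replicates the approximate solutions $(\theta,\eta,c,s)$ of
$$\int\Psi_\pm\,d\tilde F_n=o_p(n^{-1/2}),\tag{2}$$
where
$$\Psi_+=\begin{pmatrix}\psi(x-\theta)\\ \psi(x-\theta-\eta)\mathbb I\{x>c\}+sB\\ \mathbb I\{x\le c\}-s\end{pmatrix},\qquad \Psi_-=\begin{pmatrix}\psi(x-\theta)\\ \psi(x-\theta+\eta)\mathbb I\{x<c\}-sB\\ \mathbb I\{x\le c\}-1+s\end{pmatrix}.$$
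One fixes $s=m/n$ to replicate the sensitivity, and fixes $\eta$ to replicate the breakdown point. We do not need this system, but we cover its solutions as well.

### 5.3 Consistency, Asymptotic Normality, and Bootstrap Validity

Set $t_\pm=\theta_0\pm\eta_{\varepsilon\pm}$, $e_+=B-\psi(q_\varepsilon-t_+)$ and $e_-=B+\psi(q_{1-\varepsilon}-t_-)$. We check in A.3 that $e_\pm$ and $\eta_{\varepsilon\pm}$ are positive. Define
$$\varphi_+(x)=\frac{\varepsilon e_++\psi((x\vee q_\varepsilon)-t_+)}{b_+}-\frac{\psi(x-\theta_0)}a,$$
$$\varphi_-(x)=\frac{\varepsilon e_--\psi((x\wedge q_{1-\varepsilon})-t_-)}{b_-}+\frac{\psi(x-\theta_0)}a,$$
and let $V_\pm=\mathbb E\varphi_\pm(X)^2$ and $\sigma_\pm^2=(b_\pm/e_\pm)^2V_\pm$.

**Theorem 3** (main theorem; KA, Theorems 3–5). Assume (A1), (A2), (A3′) and (A4), and let $\eta=\eta_{\varepsilon\pm}$. For $P_n=F_n$ and for $P_n=\tilde F_n$,
$$\begin{aligned}\eta_{m/n\pm}(P_n)&=\eta_{\varepsilon\pm}+\int\varphi_\pm\,dP_n+o_p(n^{-1/2}),\\ \mathrm{BP}_{\eta\pm}(P_n)&=\varepsilon-\frac{b_\pm}{e_\pm}\int\varphi_\pm\,dP_n+o_p(n^{-1/2}).\end{aligned}\tag{3}$$
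Both statistics are consistent, and
$$\sqrt n\big(\eta_{m/n\pm}(F_n)-\eta_{\varepsilon\pm}\big)\rightsquigarrow\mathcal N(0,V_\pm),\qquad\sqrt n\big(\mathrm{BP}_{\eta\pm}(F_n)-\varepsilon\big)\rightsquigarrow\mathcal N(0,\sigma_\pm^2).$$
Given the data, the laws of
$$\sqrt n\big(\eta_{m/n\pm}(\tilde F_n)-\eta_{m/n\pm}(F_n)\big)\quad\text{and}\quad\sqrt n\big(\mathrm{BP}_{\eta\pm}(\tilde F_n)-\mathrm{BP}_{\eta\pm}(F_n)\big)$$
converge weakly, in probability, to the same respective limits. Under (A3), the replicates may be replaced by any solutions of (2).

**Remark 2.** These are the variances found by KA. In terms of the coordinates of $\Psi_\pm$ at the population solution,
$$\varphi_+=\frac{\Psi_{+,2}+\psi(q_\varepsilon-t_+)\Psi_{+,3}}{b_+}-\frac{\Psi_{+,1}}a,\qquad\varphi_-=\frac{\Psi_{-,1}}a-\frac{\Psi_{-,2}-\psi(q_{1-\varepsilon}-t_-)\Psi_{-,3}}{b_-}.$$
Up to sign, these are the linear combinations in their sandwich formulas. Eliminating the integral from (3) also gives the first-order relation between the two statistics in their Proposition 6.

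## 6 Concluding Remarks

The worst replacement of a fraction $s$ turns the distribution function $P$ into $(P-s)_+$. This map is affine away from the level $P=s$, and near $F$ its kink affects only a short interval around the trimming quantile. The length of that interval must tend to zero, but the rate is irrelevant, which explains why no density appears in the limit. Since the expansion is deterministic, Proposition 1 below applies to any sampling or resampling scheme with $\|P_n-F\|=O_p(n^{-1/2})$.

## References

Álvarez-Esteban, P. C., del Barrio, E., Cuesta-Albertos, J. A. and Matrán, C. (2012). Similarity of samples and trimming. *Bernoulli* 18, 606–634.

Boos, D. D. (1979). A differential for L-statistics. *Ann. Statist.* 7, 955–959.

Boos, D. D. and Serfling, R. J. (1980). A note on differentials and the CLT and LIL for statistical functions, with application to M-estimates. *Ann. Statist.* 8, 618–624.

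Donoho, D. L. and Huber, P. J. (1983). The notion of breakdown point. In *A Festschrift for Erich L. Lehmann*, 157–184. Wadsworth.

Dvoretzky, A., Kiefer, J. and Wolfowitz, J. (1956). Asymptotic minimax character of the sample distribution function and of the classical multinomial estimator. *Ann. Math. Statist.* 27, 642–669.

He, X., Simpson, D. G. and Portnoy, S. L. (1990). Breakdown robustness of tests. *J. Amer. Statist. Assoc.* 85, 446–452.

Huber, P. J. and Ronchetti, E. M. (2009). *Robust Statistics*, 2nd ed. Wiley.

Jin, Z., Ying, Z. and Wei, L. J. (2001). A simple resampling method by perturbing the minimand. *Biometrika* 88, 381–390.

Ke, T. and Avella Medina, M. (2026). The threshold breakdown point. arXiv:2605.04317.

Kosorok, M. R. (2008). *Introduction to Empirical Processes and Semiparametric Inference*. Springer.

Stigler, S. M. (1973). The asymptotic distribution of the trimmed mean. *Ann. Statist.* 1, 472–477.

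Zwingmann, T. and Holzmann, H. (2016). Asymptotics for the expected shortfall. arXiv:1611.07222.

## Appendix A. Proofs of Main Results

Besides the strong law, the central limit theorem and Lévy's continuity theorem, we use four standard facts.

- *Dvoretzky, Kiefer and Wolfowitz (1956).* There is a constant $C$ such that $\mathbb P(\sqrt n\|F_n-F\|>z)\le C\exp(-2z^2)$ for all $F$, $n$ and $z>0$. Hence $\|F_n-F\|$ is $O_p(n^{-1/2})$ and tends to zero almost surely.
- *Kolmogorov's inequality.* Partial sums $S_k$ of independent centered variables of variance one satisfy $\mathbb P(\max_{k\le n}|S_k|\ge z\sqrt n)\le z^{-2}$.
- *Continuity of translations.* If $f\in L^1(\mathbb R)$, then $\int|f(x+h)-f(x)|\,dx\to0$ as $h\to0$.
- *Maximal coupling.* Any two laws $F$ and $H$ on $\mathbb R$ are the marginals of a pair $(X,Y)$ with $\mathbb P(X\ne Y)=d_{\rm TV}(F,H)$.

### A.1 Proof of Theorem 1

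Every $H\in\mathcal N_m$ satisfies $H(x)\ge(P(x)-m/n)_+$ for all real $x$. Equality holds for the member of $\mathcal N_m$ that sends the lowest mass $m/n$ to $+\infty$. This member is therefore stochastically largest, and since $\psi$ is nondecreasing,
$$\max_{H\in\mathcal N_m}\int\psi(x-t)\,dH(x)=M_P(t,m/n).$$
Each integral on the left is continuous and nonincreasing in $t$, or identically $+\infty$. So it is nonnegative exactly when $\theta^+(H)\ge t$, which proves the first claim. The second follows from $nM_{F_x}(t,m/n)=\sum_{i>m}\psi(x_{(i)}-t)+m\psi(\infty)$ and reflection. ∎

### A.2 Proof of Theorem 2

In (i) we treat the hypothesis on $L$. The other case follows by negating the intervals, $T_n$ and $\theta_*$.

*Below the threshold.* Fix $0\le\varepsilon<r$ and $y\in\mathcal B(X^{(n)},\lfloor n\varepsilon\rfloor)$. Label the pairs $(X_i,y_i)$ so that $X_1\le\dots\le X_n$, and let $J$ be the union of the intervals $((i-1)/n,i/n]$ with $y_i=X_i$. For $\xi$ uniform on $(0,1)$ and a law $P$, put
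$$Y_P=\begin{cases}P^{-1}(\xi),&\xi\in J,\\ y_{\lceil n\xi\rceil},&\xi\notin J.\end{cases}$$
Then $Y_{F_n}$ has law $F_y$, and the law $H$ of $Y_F$ lies in $\mathcal R_\varepsilon$. The events $\{Y_{F_n}\le x\}$ and $\{Y_F\le x\}$ differ only when $\xi$ lies between $F_n(x)$ and $F(x)$. Hence $\|F_y-H\|\le\|F_n-F\|$.

Once $\bar\varepsilon+\|F_n-F\|<\rho$, conditions (C1) and (C2) place the endpoints for $y$ within $\Delta_n+\omega(\|F_n-F\|)$ of those for $H$. This bound does not depend on $y$ and tends to zero almost surely. By the positive margin assumed for $\varepsilon<r$, eventually every such $y$, including $X^{(n)}$, rejects in case (i) and accepts in case (ii). The same margin gives that decision for every law in $\mathcal R_\varepsilon$. So both the population threshold and the lower limit of the sample breakdown point are at least $r$.

*Above the threshold.* Fix a rational $\varepsilon\in(r,\bar\varepsilon)$. The hypothesis at a level in $(r,\varepsilon)$ gives a law $H$ with $d_{\rm TV}(F,H)<\varepsilon$ that satisfies $L(H)<\theta_*$ in case (i) and rejects in case (ii). Our claim concerns only the law of $(X_i)$, so we may realize the $X_i$ within i.i.d. maximally coupled pairs $(X_i,Y_i)$ with $Y_i\sim H$.

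By the strong law, almost surely $Y^{(n)}\in\mathcal B(X^{(n)},\lfloor n\varepsilon\rfloor)$ for all large $n$. Also $\|F_{Y^{(n)}}-H\|\to0$, so by (C1) and (C2) the endpoints for $Y^{(n)}$ converge to those for $H$. In case (ii), $Y^{(n)}$ therefore eventually rejects.

In case (i), eventually $L_n(Y^{(n)})<\theta_*<T_n(X^{(n)})$. If $T_n(Y^{(n)})\ge\theta_*$, then $Y^{(n)}$ accepts. Otherwise $T_n$ equals $\theta_*$ somewhere on the segment from $X^{(n)}$ to $Y^{(n)}$. That sample accepts and lies in the same Hamming ball. Similarly, $L$ is continuous on the segment from $F$ to $H$ by (C1), so it equals $\theta_*$ at some law in $\mathcal R_\varepsilon$, which accepts.

In both cases the population threshold and the upper limit of the sample breakdown point are at most $\varepsilon$. Let $\varepsilon\downarrow r$. ∎

### A.3 Expansion of the Worst-Case Score

Assume (A2), (A3′) and (A4). We treat the upward direction and write $q,t_0,\eta_\varepsilon,b,e,\varphi$ for $q_\varepsilon,t_+,\eta_{\varepsilon+},b_+,e_+,\varphi_+$.

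Since $a>0$, we have $B>0$. From $0=M_F(t_0,\varepsilon)\ge(1-\varepsilon)\psi(q-t_0)+\varepsilon B$ we get $\psi(q-t_0)<0$. Hence $q<t_0$ and $e>0$. Moreover $M_F(t_0,0)\le M_F(t_0,\varepsilon)-\varepsilon e<0$, so $\eta_\varepsilon>0$.

The derivative $\psi'$ exists Lebesgue almost everywhere, with $0\le\psi'\le K$ and $\int\psi'=2B$. Substituting $\psi(y-t)=B-\int_y^\infty\psi'(x-t)\,dx$ in (1) and applying Fubini's theorem gives
$$M_P(t,s)=B-\int\big(P(x)-s\big)_+\,\psi'(x-t)\,dx.\tag{4}$$
By (1) and (4),
$$|M_P(t,s)-M_Q(t',s')|\le2B\big(\|P-Q\|+|s-s'|\big)+K|t-t'|.\tag{5}$$

Put $g(x)=\psi((x\vee q)-t_0)+\varepsilon e$ and $g_0(x)=\psi(x-\theta_0)$, so that $\varphi=g/b-g_0/a$. By (1), $\int g\,dF=M_F(t_0,\varepsilon)=0$ and $\int g_0\,dF=0$. The same substitution then gives
$$\int g\,dP=-\int_q^\infty(P-F)(x)\,\psi'(x-t_0)\,dx,\qquad\int g_0\,dP=-\int(P-F)(x)\,\psi'(x-\theta_0)\,dx.\tag{6}$$

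**Lemma 1.** As $d=\|P-F\|+|t-t_0|+|s-\varepsilon|$ and $d_0=\|P-F\|+|\theta-\theta_0|$ tend to zero,
$$M_P(t,s)=\int g\,dP-b(t-t_0)+e(s-\varepsilon)+o(d),\tag{7}$$
$$M_P(\theta,0)=\int g_0\,dP-a(\theta-\theta_0)+o(d_0).\tag{8}$$

*Proof.* For real $u$ and $v$,
$$\big|(u+v)_+-u_+-v\,\mathbb I\{u>0\}\big|\le|v|\,\mathbb I\{|u|\le|v|\}.$$
Apply this in (4) with $u=F(x)-\varepsilon$ and $v=D(x):=P(x)-F(x)-(s-\varepsilon)$. Here $|D|\le d$, and by (A3′) the set $\{F>\varepsilon\}$ is $(q,\infty)$ up to one point. Replacing $\psi'(x-t)$ by $\psi'(x-t_0)$ in the linear term, we obtain
$$\begin{aligned}&\Big|M_P(t,s)-M_F(t,\varepsilon)+\int_q^\infty D(x)\psi'(x-t_0)\,dx\Big|\\&\qquad\le d\Big(K\,\mathrm{Leb}\{x:|F(x)-\varepsilon|\le d\}+\int|\psi'(x-t)-\psi'(x-t_0)|\,dx\Big).\end{aligned}$$
The Lebesgue measure tends to zero because $F(q-\delta)<\varepsilon<F(q+\delta)$ for every $\delta>0$. The last integral tends to zero by continuity of translations. So the right side is $o(d)$.

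By (6) and $\int_q^\infty\psi'(x-t_0)\,dx=e$, the integral on the left equals $-\int g\,dP-e(s-\varepsilon)$. By (A4), $M_F(t,\varepsilon)=-b(t-t_0)+o(d)$. This proves (7).

For (8), formula (4) gives $M_P(\theta,0)-M_F(\theta,0)=-\int(P-F)(x)\psi'(x-\theta)\,dx$. By (6) and continuity of translations, this equals $\int g_0\,dP+o(d_0)$. Now apply (A4). ∎

**Proposition 1.** Let $P_n$ be random laws with $\|P_n-F\|=O_p(n^{-1/2})$, and suppose that
$$M_{P_n}(\theta_n,0)=o_p(n^{-1/2}),\qquad M_{P_n}(\theta_n+\eta_n,s_n)=o_p(n^{-1/2}).\tag{9}$$
If either $s_n=\varepsilon+O(1/n)$ or $\eta_n=\eta_\varepsilon$, then
$$(\eta_n-\eta_\varepsilon)-\frac eb(s_n-\varepsilon)=\int\varphi\,dP_n+o_p(n^{-1/2}).\tag{10}$$

*Proof.* The monotone functions $M_F(\cdot,0)$, $M_F(\cdot,\varepsilon)$ and $M_F(t_0,\cdot)$ vanish at $\theta_0$, $t_0$ and $\varepsilon$. By Lemma 1 with $P=F$, their derivatives there are $-a$, $-b$ and $e$, all nonzero. Each function is therefore bounded away from zero outside any neighborhood of its root.

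Put $t_n=\theta_n+\eta_n$. By (5) and (9), $M_F(\theta_n,0)=o_p(1)$, so $\theta_n\to\theta_0$ in probability. If $s_n=\varepsilon+O(1/n)$, we get in the same way $M_F(t_n,\varepsilon)=o_p(1)$, so $t_n\to t_0$. If $\eta_n=\eta_\varepsilon$, then $t_n\to t_0$ and $M_F(t_0,s_n)=o_p(1)$, so $s_n\to\varepsilon$. Lemma 1 thus applies in both cases.

By (6), $\int g_0\,dP_n$ and $\int g\,dP_n$ are $O_p(n^{-1/2})$. Equation (8) gives
$$a(\theta_n-\theta_0)=\int g_0\,dP_n+o_p\big(n^{-1/2}+|\theta_n-\theta_0|\big).$$
This forces $\theta_n-\theta_0=O_p(n^{-1/2})$, so the remainder is $o_p(n^{-1/2})$. Equation (7) gives
$$b(t_n-t_0)-e(s_n-\varepsilon)=\int g\,dP_n+o_p\big(n^{-1/2}+|t_n-t_0|+|s_n-\varepsilon|\big).$$
One of the two differences is already known to be $O_p(n^{-1/2})$. Hence so is the other, and this remainder is also $o_p(n^{-1/2})$. Divide the two displays by $a$ and $b$, respectively, and subtract. ∎

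### A.4 Proof of Theorem 3

By reflection, it suffices to treat the upward direction.

*Step 1: Both empirical laws are within $O_p(n^{-1/2})$ of $F$.* For $F_n$ this is the Dvoretzky–Kiefer–Wolfowitz inequality. Let $\bar W=n^{-1}\sum_{i\le n}W_i$, which tends to one almost surely. When $\bar W>0$, every function $f$ satisfies
$$\int f\,d(\tilde F_n-F_n)=\frac1{n\bar W}\sum_{i=1}^n(W_i-1)\Big(f(X_i)-\int f\,dF_n\Big).\tag{11}$$
Taking for $f$ the indicators of half-lines gives $\|\tilde F_n-F_n\|\le2\max_{k\le n}|S_k|/(n\bar W)$. Here $S_k$ are the partial sums of the $W_i-1$, listed in increasing order of the $X_i$. Kolmogorov's inequality, applied given the data, shows that this bound is $O_p(n^{-1/2})$.

*Step 2: Both statistics satisfy (9).* Let $P_n$ be $F_n$ or $\tilde F_n$, with M-estimate $\hat\theta$, so that $M_{P_n}(\hat\theta,0)=0$.

The function $\eta\mapsto M_{P_n}(\hat\theta+\eta,m/n)$ is continuous and nonincreasing. It is nonnegative at $0$, and its limit at infinity is $(2m/n-1)B$, which is negative for large $n$. By Theorem 1, it vanishes at $\eta_{m/n+}(P_n)$.

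Next let $s_n=\mathrm{BP}_{\eta+}(P_n)$. Theorem 1 gives
$$M_{P_n}(\hat\theta+\eta,s_n-1/n)\le0\le M_{P_n}(\hat\theta+\eta,s_n).$$
When $s_n=1/n$, the first inequality holds because $\eta>0$. By (5), the right side is at most $2B/n$. Proposition 1 now yields both expansions in (3).

*Step 3: The limits.* Since $\varphi$ is bounded and centered under $F$, the central limit theorem gives $\sqrt n\int\varphi\,dF_n\rightsquigarrow\mathcal N(0,V_+)$. Together with (3), this proves consistency and asymptotic normality.

For the bootstrap, subtract the two versions of (3). By (11), the leading term is a fixed multiple of
$$\sqrt n\int\varphi\,d(\tilde F_n-F_n)=\frac1{\bar W}\cdot\frac1{\sqrt n}\sum_{i=1}^n(W_i-1)v_{ni},\qquad v_{ni}=\varphi(X_i)-\int\varphi\,dF_n.$$
The $v_{ni}$ are uniformly bounded, and $n^{-1}\sum_iv_{ni}^2\to V_+$ almost surely. The characteristic function $\chi$ of $W_1-1$ satisfies $\log\chi(u)=-u^2/2+o(u^2)$ near zero. Hence, for almost every data sequence and every real $u$,
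$$\prod_{i=1}^n\chi(uv_{ni}/\sqrt n)\to\exp(-u^2V_+/2).$$
Since $\bar W\to1$, the leading term has the required conditional limit. Each scaled remainder $R_n$ is $o_p(1)$, so $\mathbb E\,\mathbb P(|R_n|>\delta\mid X^{(n)})=\mathbb P(|R_n|>\delta)\to0$ for all $\delta>0$. By Markov's inequality it is conditionally negligible, in probability.

This proves the theorem for the two statistics and their bootstrap replicates. Its last sentence is verified in A.5. ∎

**Remark 3.** If only finite replacement values are allowed, then $M_P(t,m/n)>0$ remains sufficient for reaching $t$, and $M_P(t,m/n)\ge0$ remains necessary. Step 2 needs only these two implications, so Theorem 3 holds under that convention too.

### A.5 Solutions of the Coupled System

Assume (A3), write $P_n=\tilde F_n$, and let $(\theta_n,\eta_n,c_n,s_n)$ solve (2), with $t_n=\theta_n+\eta_n$. It suffices to check (9), since Proposition 1 and Step 3 then apply. The first coordinate of (2) is the first half of (9). By (1),
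$$\int_{x>c}\psi(x-t)\,dP(x)+B\,P(c)=M_P(t,P(c)).\tag{12}$$
For $\Psi_+$, the last two coordinates of (2), together with (12) and (5), give the second half.

After reflection, $\Psi_-$ gives the same equations with $P_n(c_n-)$ in place of $P_n(c_n)$. So we need only show that the atom of $P_n$ at $c_n$ has mass $o_p(n^{-1/2})$. This holds if $c_n\to q$ in probability. Indeed, by (A3) there are almost surely no ties near $q$, and $\max_{i\le n}W_i=o_p(\sqrt n)$ because $\mathbb EW_1^2<\infty$.

When $s_n=m/n$, we have $P_n(c_n-)\to\varepsilon$, and $c_n\to q$ follows from (A3′) and Step 1.

When $\eta_n=\eta_\varepsilon$, the first half of (9) gives $t_n\to t_0>q$. The last two equations give
$$A_n:=\int_{x>c_n}\psi(x-t_n)\,dP_n(x)+B\,P_n(c_n-)=o_p(n^{-1/2}).$$
If $c_n>t_n>q$, then $A_n\ge BP_n(q)$, which tends to $B\varepsilon>0$. Hence $c_n\le t_n$ with probability tending to one. On that event $\psi(c_n-t_n)\le0$, so
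$$M_{P_n}(t_n,P_n(c_n-))\le A_n\le M_{P_n}(t_n,P_n(c_n)).$$
By continuity, $A_n=M_{P_n}(t_n,s_n')$ for some $s_n'\in[P_n(c_n-),P_n(c_n)]$. Proposition 1 gives $s_n'\to\varepsilon$ in probability, and $c_n\to q$ follows as before. ∎
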